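# On Chevalley restriction theorem in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Let $k$ be an algebraically closed field of characteristic $p\ne2$ (possibly $p=0$), and let $G$ be a connected reductive group over $k$ with an involution $\sigma$. Put $K=G^\sigma$, let $X=G/K$ be the symmetric space with base point $o$, and let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the eigenspace decomposition of the Lie algebra. Choose a maximal $\sigma$-anisotropic torus $S$. Its Lie algebra $\mathfrak a\subset\mathfrak p$ and its orbit $A=So\subset X$ carry actions of the little Weyl group $W_0=N_K(S)/Z_K(S)$.

The Chevalley restriction theorem has a global form $k[X]^K\simeq k[A]^{W_0}$, due to Richardson [Ri]. It also has a linear form $k[\mathfrak p]^K\simeq k[\mathfrak a]^{W_0}$, which Levy [L] extended to good characteristic under the standard hypotheses on $G$.

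For two summands and $k=\mathbb C$, Joseph [J] showed that every Weyl group invariant of two vectors of a Cartan subalgebra extends to an invariant on $\mathfrak g\times\mathfrak g$. Tevelev [T] proved the same for all symmetric pairs. Multivariable restriction theorems for classical groups and pairs have been obtained with explicit matrix invariants (see [Va, SXX, NP], and [X] for positive characteristic). The normality of the commuting scheme of a Lie algebra is studied in [SY].

The purpose of this paper is to prove the theorem for two summands for all symmetric spaces in arbitrary characteristic $\ne 2$, without using their classification. The basic statement is the global one, and it needs no further condition on $p$.

**Theorem 1.** *The restriction map $\psi:k[X\times X]^K\to k[A\times A]^{W_0}$ is surjective.*

We prove more: an invariant can be extended without raising any of its three natural degrees (Proposition 2.3).

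By a *logarithm* we mean a morphism $\varphi:G\to\mathfrak g$, equivariant for conjugation, with $\varphi(1)=0$ and $d_1\varphi=\mathrm{id}$. A logarithm exists for $GL_n$ in every characteristic. It exists for a simply connected semisimple group if $p$ is zero or very good (see [BR, §9]).

**Theorem 2.** *If $G$ has a logarithm, then the restriction map $\psi:k[\mathfrak p\times\mathfrak p]^K\to k[\mathfrak a\times\mathfrak a]^{W_0}$ is surjective.*

**Corollary.** *Let $C$ be the closure of $K(A\times A)$ in $X\times X$. Then $k[C]^K\simeq k[A\times A]^{W_0}$. In particular, $k[C]^K$ is integrally closed, and each of its elements extends to an invariant on $X\times X$. If $G$ has a logarithm, the analogous statements hold for the subvariety $\overline{K(\mathfrak a\times\mathfrak a)}$ of the commuting variety of $\mathfrak p$.*

Both theorems allow $p$ to divide the order of $W_0$. For example, Theorem 2 covers the split involution of $E_7$ with $p=5,7$ and that of $E_8$ with $p=7$. Theorem 1 covers the odd bad primes as well.

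The proofs in [J] and [T] show that an averaging operator is injective, and deduce surjectivity from the positivity of a scalar product. Neither tool is available in characteristic $p$. We keep their main idea, which is to use the Kumar–Mathieu theorem (the PRV conjecture), but we construct the invariants directly. We treat $k[X\times X]^K$ as the algebra of $G$-invariants of three points of $X$. The leading terms of such an invariant on $A^3$ are then the values of a section of a line bundle at torus-fixed triples of flags. The link between PRV components and semistable fixed points is used in [MPR].

The method falls short of two further goals. It does not settle the question on general $\theta$-groups raised in [T], and it does not handle more than two summands (see the remark at the end of §1).

The paper is organized as follows. In §1 we show that invariants of three flags can take arbitrary prescribed values at non-conjugate fixed points of weight zero. This is a characteristic-free form of Kumar's refinement [Ku2] of the PRV conjecture. In §2 we prove Theorem 1. In §3 we deduce Theorem 2, which for $k=\mathbb C$ gives another proof of the theorem of [T].

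## §1. Invariants of three flags

Fix a maximal torus $T$ and a Borel subgroup $B\supset T$, and let $W$ be the Weyl group. For a dominant weight $\lambda$, let $V_\lambda$ be the Weyl module, and let $\mathcal L_\lambda$ be the line bundle on $G/B$ with $H^0(G/B,\mathcal L_\lambda)=V_\lambda^*$.

A filtration of a $G$-module is *good* if its successive quotients are dual Weyl modules. We use the following standard facts (see [Ja, II.4] and [M2]).

- A tensor product of modules with good filtrations has a good filtration.
- If $M$ has a good filtration, then $H^1(G,M)=0$.
- If $M$ is moreover finite-dimensional, then $\dim M^G$ is the coefficient of $1$ in the expansion of its character in Weyl characters.

Fix dominant weights $\lambda_1,\lambda_2,\lambda_3$ and put
$$\mathcal F=(G/B)^3,\qquad \mathcal L=\mathcal L_{\lambda_1}\boxtimes\mathcal L_{\lambda_2}\boxtimes\mathcal L_{\lambda_3},\qquad E=V_{\lambda_1}\otimes V_{\lambda_2}\otimes V_{\lambda_3}.$$
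Then $H^0(\mathcal F,\mathcal L)=E^*$, and $\mathcal L$ is the pullback of $\mathcal O(1)$ under the natural map $\mathcal F\to\mathbb P(E)$.

Call $\mu=(\mu_1,\mu_2,\mu_3)$ a *triangle* if $\mu_i\in W\lambda_i$ for each $i$ and $\mu_1+\mu_2+\mu_3=0$. The group $W$ acts diagonally on triangles. Let $v_\mu\in E$ be the tensor product of nonzero extremal vectors of weights $\mu_1,\mu_2,\mu_3$.

**Proposition 1.1.** *For every triangle $\mu$ there is an element $s\in(E^*)^G$ such that $s(v_\mu)\ne0$, and $s(v_\nu)=0$ for every triangle $\nu\notin W\mu$.*

We first prove this for a power of $\mathcal L$.

**Lemma 1.2.** *For every triangle $\mu$ there is a homogeneous $G$-invariant polynomial $f$ of positive degree on $E$ such that $f(v_\mu)\ne0$, and $f(v_\nu)=0$ for every triangle $\nu\notin W\mu$.*

*Proof.* Any $T$-fixed vector $v$ has a closed $G$-orbit. Indeed, $Bv$ is an orbit of a unipotent group, so it is closed, and $G/B$ is complete. This applies to all multiples of the vectors $v_\nu$.

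Let $\pi:E\to E/\!/G$ be the quotient map, which separates closed orbits. Each $v_\nu$ is separated from $0$ by a homogeneous invariant. Hence $\pi$ is finite on the line $kv_\nu$, and $\pi(kv_\nu)$ is a closed cone. It suffices to show that $\pi(v_\mu)\notin\pi(kv_\nu)$ when $\nu\notin W\mu$.

Suppose otherwise. Then $v_\mu=c\,gv_\nu$ for some $g\in G$ and $c\ne0$. Both $T$ and $gTg^{-1}$ are maximal tori of the stabilizer of the line $kv_\mu$, so they are conjugate in it. We may therefore assume that $g$ normalizes $T$. But then $\mu\in W\nu$. $\square$

For a closed $B$-stable subset $Y\subset G/B$, with its reduced structure, put
$$Z(Y)=(G\times^BY)\times G/B\subset\mathcal F .$$
If $Y=\overline{BwB}/B$, we write $Z_w$ for $Z(Y)$. This is an integral variety. Schubert varieties are compatibly Frobenius split, so the scheme-theoretic intersections $Z(Y)\cap Z(Y')$ are reduced. The same holds in characteristic zero (see [BK, Chapters 1, 2]).

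**Lemma 1.3.**

(i) *Every $G$-invariant section of $\mathcal L$ on $Z(Y)$ extends to a $G$-invariant section on $\mathcal F$.*

(ii) *If $-(\lambda_1+w\lambda_2)\in W\lambda_3$, then $\dim H^0(Z_w,\mathcal L^N)^G=1$ for every $N\ge1$.*

*Proof.* Passing to a central cover, we may assume that $G$ is the product of a torus and a simply connected semisimple group.

(i) Put $M=k_{-\lambda_1}\otimes V_{\lambda_3}^*$. Restriction to the fiber over the base point of the first factor gives
$$H^0(Z(Y),\mathcal L)^G=\bigl(M\otimes H^0(Y,\mathcal L_{\lambda_2})\bigr)^B.$$
We use three results on $B$-modules, all proved in [vdK, Chapters 2, 3, 6].

- The restriction map $V_{\lambda_2}^*\to H^0(Y,\mathcal L_{\lambda_2})$ is surjective, and its kernel $R$ has a relative Schubert filtration.
- The tensor product of a dual Weyl module with an antidominant character has an excellent filtration. This is a case of Joseph's conjecture, proved by Mathieu [M1, M2].
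- The tensor product of a module with an excellent filtration and a module with a relative Schubert filtration has no higher $B$-cohomology.

It follows that $H^1(B,M\otimes R)=0$, which proves (i).

(ii) It suffices to treat $N=1$, since the hypothesis is preserved when the weights are multiplied by $N$. Let $Y=\overline{BwB}/B$ and
$$H=H^0(G\times^BY,\mathcal L_{\lambda_1}\boxtimes\mathcal L_{\lambda_2}).$$
The module $H$ has a good filtration. Its character is given by Demazure operators, so it does not depend on $p$ (see [BK, §§3.1, 3.3, 4.2]). Hence $\dim(H\otimes V_{\lambda_3}^*)^G$ does not depend on $p$ either, and we may assume $p=0$.

In that case $H^*$ is the submodule of $V_{\lambda_1}\otimes V_{\lambda_2}$ generated by the tensor product of extremal vectors of weights $\lambda_1$ and $w\lambda_2$. By Kumar's theorem [Ku1], this submodule contains the irreducible module with extremal weight $\lambda_1+w\lambda_2$ exactly once. By our hypothesis, that irreducible module is $V_{\lambda_3}^*$. $\square$

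*Proof of Proposition 1.1.* Let $\mu=\mu^1,\mu^2,\dots,\mu^m$ represent the $W$-orbits of triangles. Write $\mu^j=(u_1\lambda_1,u_2\lambda_2,u_3\lambda_3)$ with $u_i\in W$, and put
$$z_j=(u_1B,u_2B,u_3B),\qquad Z_j=Z_{u_1^{-1}u_2}.$$
Then $z_j\in Z_j$, and $z_j$ maps to the line $kv_{\mu^j}$.

By Lemma 1.3(ii) there is a nonzero invariant section $s_j$ of $\mathcal L$ on $Z_j$. Since $Z_j$ is integral, $s_j^N$ spans $H^0(Z_j,\mathcal L^N)^G$ for every $N$. Lemma 1.2, applied to $\mu^j$, gives an invariant section of some $\mathcal L^N$ that does not vanish at $z_j$. Therefore $s_j(z_j)\ne0$.

Now let $f$ be given by Lemma 1.2 for $\mu^1$, and regard it as a section of $\mathcal L^N$, where $N=\deg f$. We have $f|_{Z_j}=c_js_j^N$ for some constants $c_j$. Evaluation at $z_j$ shows that $c_1\ne0$ and $c_2=\dots=c_m=0$.

Consequently $s_1$ vanishes at every point of $Z_1\cap Z'$, where $Z'=Z_2\cup\dots\cup Z_m$. This intersection is reduced. So $s_1$ and the zero section on $Z'$ glue to an invariant section of $\mathcal L$ on $Z_1\cup Z'$. By Lemma 1.3(i) it extends to an invariant section $s$ on $\mathcal F$, and $s$ has the required properties. $\square$

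**Remark.** The analogue of Proposition 1.1 for four weights is false. The space of $SL_2$-invariants in $(k^2)^{\otimes4}$ has dimension two, while there are three $W$-orbits of quadruples of weights with sum zero.

## §2. Surjectivity of $\psi:k[X\times X]^K\to k[A\times A]^{W_0}$

We first recall some structure theory from [Vu] and [Ri]. Choose $T\supset S$. Then $T$ is $\sigma$-stable, and $A=To\simeq T/(T\cap K)$ is closed in $X$. We identify the character group of the torus $A$ with
$$Q=\{\chi-\sigma\chi\mid\chi\in\mathfrak X^*(T)\}.$$
For $\mu\in Q$, we write $e^\mu$ for the corresponding function on $A$.

Choose $B$ so that $\sigma$ sends each positive root either to itself or to a negative root. Then $Bo$ is open in $X$. Let $Q_+$ be the set of dominant weights in $Q$.

We have $Z_G(S)=Z_K(S)S$, so every element of $W_0$ has a representative in $N_K(S)$ that normalizes $T$. In particular, each element of $W_0$ acts on $Q$ as some element of $W$ does. The group $W_0$ is the Weyl group of the restricted root system, and therefore $Q=W_0Q_+$. It follows that $Q_+$ is stable under passing to the highest weight of the dual module.

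**Lemma 2.1.** *Let $\mu,\nu\in Q^3$ be triples with sum zero. If they are conjugate under $W$, then they are conjugate under $W_0$.*

*Proof.* For every integer $n$, the weights $\mu_1+n\mu_2$ and $\nu_1+n\nu_2$ lie in $Q$ and have the same dominant $W$-conjugate. Since $Q=W_0Q_+$, some $w_n\in W_0$ takes the first to the second. As $W_0$ is finite, $w_n=w_{n'}$ for some $n\ne n'$. This element takes $\mu_1$ to $\nu_1$ and $\mu_2$ to $\nu_2$, and hence $\mu_3$ to $\nu_3$. $\square$

In place of complete reducibility we use the following known theorem (see [BS], and the earlier work [DS]):

> *The $G$-module $k[X]$ has a good filtration. In it $V_\lambda^*$ occurs once if $\lambda\in Q_+$, and does not occur otherwise.*

Fix a $W$-invariant Euclidean norm on $\mathfrak X^*(T)\otimes\mathbb R$. Let $F_r$ be the largest submodule of $k[X]$ all of whose weights have norm $\le r$. Define $F_{<r}$ in the same way, with strict inequality.

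If $\lambda'<\lambda$ are dominant, then $|\lambda'|<|\lambda|$. So the usual reordering of a good filtration [Ja, II.4.16] shows that $F_r$ and $F_{<r}$ have good filtrations, and that
$$F_r/F_{<r}\simeq\bigoplus_{\lambda\in Q_+,\ |\lambda|=r}V_\lambda^*.\tag{1}$$
The sum is direct because distinct dominant weights of equal norm are incomparable.

If $f\in k[X]$ has $T$-weight $-\mu$, then $f(to)=\mu(t)f(o)$ for $t\in T$. Thus
$$f|_A=f(o)\,e^\mu\ \text{ if }\mu\in Q,\qquad f|_A=0\ \text{ if }\mu\notin Q.\tag{2}$$

**Lemma 2.2.** *Let $\mu\in Q$ and $r=|\mu|$. The subspace of weight $-\mu$ in $F_r$ is a line, and it maps injectively to $F_r/F_{<r}$. It is spanned by a function that does not vanish at $o$.*

*Proof.* The weight $-\mu$ does not occur in $F_{<r}$. A weight of norm $r$ in a summand of (1) is extremal. Since $Q=W_0Q_+$, the weight $-\mu$ occurs in exactly one summand, and there it has multiplicity one.

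Write $-\mu=w\lambda$ with $w\in W_0$ and $\lambda\in Q_+$. Since $k[X]$ has a good filtration, it contains a $B$-eigenfunction $f_\lambda$ of weight $\lambda$. All weights of the submodule generated by $f_\lambda$ have norm at most $r$, so $f_\lambda\in F_r$. Also $f_\lambda(o)\ne0$, because $Bo$ is dense.

Let $\tilde w\in K$ be a representative of $w$ normalizing $T$. Then $\tilde wf_\lambda$ lies in $F_r$, has weight $-\mu$, and takes the value $f_\lambda(o)$ at $o$. $\square$

For a triple $\mu\in Q^3$ with sum zero, put
$$m_\mu=\sum_{\nu\in W_0\mu}e^{\nu_1}\otimes e^{\nu_2}\otimes e^{\nu_3}\in k[A^3].$$
Each element of the orbit is counted once. So in every characteristic, the distinct $m_\mu$ form a basis of the space of functions on $A^3$ invariant under the diagonal actions of $T$ and $W_0$. The restriction to $A^3$ of any element of $k[X^3]^G$ lies in this space.

**Proposition 2.3.** *Let $\mu\in Q^3$ have sum zero, and put $r_i=|\mu_i|$. Then $m_\mu$ is the restriction of an element of $(F_{r_1}\otimes F_{r_2}\otimes F_{r_3})^G$.*

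*Proof.* We use induction on $r_1+r_2+r_3$. This is possible because only finitely many triples have this sum below a given bound.

Let $\lambda_i\in Q_+$ be the dominant conjugate of $\mu_i$. Then $\mu$ is a triangle in the sense of §1. Let $s\in(E^*)^G$ be given by Proposition 1.1. By (1), $E^*$ is a direct summand of the target of the projection
$$F_{r_1}\otimes F_{r_2}\otimes F_{r_3}\longrightarrow\bigotimes_{i=1}^3F_{r_i}/F_{<r_i}.$$
The kernel of this projection is filtered by tensor products of dual Weyl modules, so it has a good filtration. Hence $s$ lifts to a $G$-invariant element $f\in F_{r_1}\otimes F_{r_2}\otimes F_{r_3}$.

By (2),
$$f|_{A^3}=\sum_\nu c_\nu m_\nu,$$
where $\nu$ runs over representatives of the $W_0$-orbits of triples in $Q^3$ with sum zero and $|\nu_i|\le r_i$. The coefficient $c_\nu$ is the value at $(o,o,o)$ of the component of $f$ of $T^3$-weight $-\nu$.

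Suppose that $|\nu_i|=r_i$ for all three $i$. By Lemma 2.2, $c_\nu\ne0$ if and only if $s$ has a nonzero component of weight $-\nu$. This means that $\nu_i\in W\lambda_i$ for all $i$ and $s(v_\nu)\ne0$. By the choice of $s$, it happens exactly when $\nu\in W\mu$. By Lemma 2.1, that is equivalent to $\nu\in W_0\mu$.

So $f|_{A^3}$ equals $c_\mu m_\mu$, with $c_\mu\ne0$, plus a combination of functions $m_\nu$ with $|\nu_i|\le r_i$ and at least one inequality strict. The latter extend to $(F_{r_1}\otimes F_{r_2}\otimes F_{r_3})^G$ by induction. Hence so does $m_\mu$. $\square$

*Proof of Theorem 1.* The space $k[A\times A]^{W_0}$ is spanned by the sums of characters over the $W_0$-orbits of pairs $(\mu_1,\mu_2)\in Q^2$. Such a sum is the restriction of $m_\mu$ to $A\times A\times\{o\}$, where $\mu=(\mu_1,\mu_2,-\mu_1-\mu_2)$. By Proposition 2.3, $m_\mu$ extends to some $f\in k[X^3]^G$. The function $(x,y)\mapsto f(x,y,o)$ is $K$-invariant and has the required restriction. $\square$

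## §3. Surjectivity of $\psi:k[\mathfrak p\times\mathfrak p]^K\to k[\mathfrak a\times\mathfrak a]^{W_0}$

Let $\varphi$ be a logarithm, and let $\mathrm{pr}:\mathfrak g\to\mathfrak p$ be the projection along $\mathfrak k$. Define
$$\ell:X\to\mathfrak p,\qquad \ell(gK)=\mathrm{pr}\,\varphi\bigl(g\sigma(g)^{-1}\bigr).$$

**Lemma 3.1.** *The map $\ell$ is $K$-equivariant, $\ell(o)=0$, and $\ell(A)\subset\mathfrak a$. Both $\ell$ and $\ell|_A:A\to\mathfrak a$ are étale at $o$.*

*Proof.* The first two assertions are immediate. For $t\in S$, the element $\varphi(t\sigma(t)^{-1})=\varphi(t^2)$ is fixed by $S$. The subspace $\mathfrak g^S$ is $\sigma$-stable, so $\ell(to)\in\mathfrak g^S\cap\mathfrak p$.

Since $p\ne2$, the space $\mathfrak g^S\cap\mathfrak p$ is the tangent space to $Z_G(S)/Z_K(S)$ at the base point. It contains $\mathfrak a$, and it has dimension $\dim S$ because $Z_G(S)=Z_K(S)S$. So it equals $\mathfrak a$.

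Finally, $T_oX=\mathfrak p$ and $T_oA=\mathfrak a$, and $d_o\ell$ is multiplication by $2$. $\square$

*Proof of Theorem 2.* Let $h\in k[\mathfrak a\times\mathfrak a]^{W_0}$ be homogeneous of degree $n$. Then $h\circ(\ell\times\ell)$ is a regular $W_0$-invariant function on $A\times A$. By Theorem 1 it extends to some $f\in k[X\times X]^K$.

By Lemma 3.1, $\ell\times\ell$ identifies the completed local ring of $X\times X$ at $(o,o)$ with the ring of formal power series on $\mathfrak p\times\mathfrak p$. This identification is $K$-equivariant, and it turns restriction to $A\times A$ into restriction to $\mathfrak a\times\mathfrak a$. Thus $f$ becomes a $K$-invariant power series whose restriction is $h$.

Since $K$ acts linearly on $\mathfrak p\times\mathfrak p$, the homogeneous component of degree $n$ of this series is a $K$-invariant polynomial. Its restriction is $h$. $\square$

*Proof of the Corollary.* Restriction $k[C]^K\to k[A\times A]^{W_0}$ is injective because $K(A\times A)$ is dense in $C$. Its composition with $k[X\times X]^K\to k[C]^K$ is surjective by Theorem 1. So both maps are surjective. The ring $k[A\times A]^{W_0}$ is integrally closed, being the ring of invariants of a finite group in a normal domain. The linear case follows in the same way from Theorem 2. $\square$

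**Remark.** The conclusion of Theorem 2 also holds for an adjoint group, which is the setting of [T], when $p$ is zero or very good. Apply the theorem to the simply connected cover. This gives an extension invariant under the identity component $K^0$. We have $K=K^0(S\cap K)$ by [Vu, Ri], and $S\cap K$ is a finite $2$-group acting trivially on $\mathfrak a$. Averaging over it gives a $K$-invariant extension.
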